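% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification1200
\NoBlackBoxes
\define\nem{\overline{NE}}

\topmatter

\title
A short proof of the Nikulin--Shokurov theorem on the Picard number
of Calabi--Yau $3$-folds
\endtitle

\abstract
Nikulin and Shokurov proved that a Calabi--Yau $3$-fold with Picard
number $\rho>40$ has a small extremal ray or a non-zero nef element $h$
with $h^3=0$. We give a short proof which does not use the diagram method
and works for $\rho>13$. If neither alternative holds, we find at most
twelve exceptional divisors whose curves span $N_1(X)$. The tools are the
cone theorem, the Hodge index theorem, basic surface theory and the lists
of Dynkin diagrams. One more computation lowers $13$ to $7$.
\endabstract

\endtopmatter

\rightheadtext{Picard number of Calabi--Yau 3-folds}

\document

\head
0. Introduction
\endhead

The ground field is $\Bbb C$. A Calabi--Yau $3$-fold is a non-singular
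projective $3$-fold $X$ with $K_X=0$ and
$h^1(\Cal O_X)=h^2(\Cal O_X)=0$; we only use $K_X=0$. As in \cite{N2},
{\it nef elements of $N^1(X)$ are non-zero by definition}.

Extending his work \cite{N1} on Fano $3$-folds, Nikulin obtained the
following two theorems jointly with Shokurov, with $40$ in place of $13$
\cite{N2, Theorems 0.1 and 0.1'}.

\proclaim{Theorem 0.1} A Calabi--Yau $3$-fold $X$ with $\rho(X)>13$ has
at least one of the following:

(i) a small extremal ray;

(ii) a nef element $h$, not necessarily rational, with $h^3=0$.
\endproclaim

\proclaim{Theorem 0.1'} If a Calabi--Yau $3$-fold $X$ has $\rho(X)>13$,
a finite polyhedral nef cone and no small extremal ray, then it has a
rational nef element $h$ with $h^3=0$.
\endproclaim

The proof in \cite{N2} classifies configurations of divisorial rays and
then counts weighted plane angles of the nef polyhedron. To reach the
constant $40$ it also has to follow Vinberg's long case analysis
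\cite{V, \S 6}. The survey \cite{N3} describes the same route, and we
know of no other. A recent preprint of Xu \cite{X} bounds the Picard
number of all Calabi--Yau $3$-folds, but its bound is stated with an
unspecified constant.

Our proof counts dimensions in $N_1(X)$. If (i) and (ii) both fail, every
extremal ray has an exceptional divisor, and the curves on this divisor
span at most a plane. By a Lefschetz argument, it suffices to find a nef
combination of a few such divisors which is not numerically trivial on
any exceptional divisor. The new ingredient is a pair of elementary
statements, Lemmas 1.2.2 and 1.2.3, about divisors on which a nef element
is trivial. They quickly show that different rays have different
divisors, a step singled out in \cite{N3} as one of the hardest. In
Sect.~2 they produce chains of divisors which we call legs. A leg has at
most six members, and two legs always suffice (Sect.~3). The whole
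argument takes place on $X$, with no induction over singular
contractions.

Several ideas come from earlier work. From \cite{N1} and \cite{N2} we
take the oriented graph of extremal rays, the plane angles of curves on
their divisors, and elliptic sets with the Perron--Frobenius argument.
Our legs have the shapes (C) and (D) of \cite{N2, Theorem 2.2.6}, and
excluding three of them by means of a triangle follows the idea of
\cite{N2, Theorem 1.3.2(2)}. Lemma 1.1.1 is due to Wilson \cite{W} and
Shokurov \cite{N2, Appendix}. The injectivity in Lemma 3.1 is a numerical
case of the hard Lefschetz theorem of de Cataldo and Migliorini
\cite{dCM}. For Fano manifolds, the span of the curves on an exceptional
divisor was used to bound $\rho$ by Casagrande \cite{C}. We prove
everything that we need from these papers.

\head
1. Divisorial extremal rays
\endhead

Up to and including Theorem 3.3, $X$ is a Calabi--Yau $3$-fold with
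$\rho(X)\ge2$ which satisfies two conditions:

(A) every nef element $h$ is big, that is, $h^3>0$;

(B) there is no small extremal ray.

We fix an ample divisor $H$. The product of two elements of $N^1(X)$ is
regarded as an element of $N_1(X)$. The product of two different prime
divisors is an effective class supported on their intersection, and it is
non-zero exactly when they meet.

\subhead
1.1. Standard facts
\endsubhead

The cone theorem \cite{KM, Theorem 3.7}, applied to $(X,\varepsilon E)$,
gives the following. If $E$ is an effective and $H'$ an ample
$\Bbb Q$-divisor, only finitely many extremal rays $R$ of $\nem(X)$ have
$(E+H')\cdot R<0$. Each of them is spanned by a curve and has a
contraction $f\colon X\to Y$ with $f^\ast N^1(Y)=R^\perp$. The contracted
curves lie in $E$, so $f$ is birational.

By (A), every nef element has a neighbourhood consisting of elements
$E+H'+(\text{ample})$ with $E$ and $H'$ fixed. Every extremal ray is
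orthogonal to a nef element. By compactness, there are finitely many
extremal rays $R_i$, $i\in I$, and each has a birational contraction
$f_i$ (compare \cite{W}). By (B), $f_i$ contracts a prime divisor $D_i$.
We have $D_i\cdot R_i<0$ by the negativity lemma \cite{KM, Lemma 3.39}.
Every other prime divisor is non-negative on $R_i$, because curves of
$R_i$ pass through all points of $D_i$.

The ray $R_i$ has {\it type} (I) if $f_i(D_i)$ is a point, and
{\it type} (II) if it is a curve. Let $V_i\subset N_1(X)$ be the span of
the curves on $D_i$, and put $NE_i=V_i\cap\nem(X)$. The kernel of
$f_{i\ast}$ is the line $\Bbb RR_i$. So $NE_i=R_i$ for type (I), while
for type (II) the cone $NE_i$ is a plane angle with $R_i$ as one edge.
The projection formula also gives
$$
x\cdot R_i=0\ \Longrightarrow\ x\cdot D_i\in\Bbb RR_i
\qquad (x\in N^1(X)).
\tag1-1-1
$$

\proclaim{Lemma 1.1.1} Each $R_i$ contains an integral $1$-cycle $C_i$
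such that $C_i\cdot D_i\in\{-1,-2,-3\}$ for type (I), and
$C_i\cdot D_i=-2$ for type (II).
\endproclaim

\demo{Proof} For type (I), let $\nu\colon S\to D_i$ be the minimal
resolution of the normalization. Adjunction gives
$K_S=\nu^\ast D_i-\Delta$, where $\Delta\ge0$ because the conductor is
effective and the resolution is minimal. Since $-D_i|_{D_i}$ is ample,
$S$ is $\Bbb P^2$ or has a ruling. A line or a general fibre $C$ is nef
and has $K_S\cdot C\ge-3$. Hence $-3\le\nu_\ast C\cdot D_i<0$.

For type (II), let $S$ be the preimage under $f_i$ of a general
hyperplane section. By Bertini's theorem, $S$ is non-singular and
$D_i|_S$ is reduced. A component $C$ of $D_i|_S$ belongs to $R_i$ and has
$K_S\cdot C=0$, so $C^2\ge-2$ on $S$. Hence $-2\le C\cdot D_i<0$, and we
take $C_i=C$ or $2C$. \qed
\enddemo

\proclaim{Lemma 1.1.2} Every nef element can be written as
$\sum_{i\in I}b_iD_i$ with all $b_i>0$. Consequently, for
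$0\ne z\in\nem(X)$ some $D_i$ is positive on $z$. If $z$ is orthogonal to
a nef element, then also some $D_i$ is negative on $z$.
\endproclaim

\demo{Proof} The linear map
$$
\pi_i(x)=x-\frac{x\cdot C_i}{D_i\cdot C_i}\,D_i
$$
takes prime divisors to effective ones or zero, so it preserves the
pseudo-effective cone. Let $x$ span an extremal ray of this cone. Then $x$
is not big, hence not nef, and $x\cdot C_i<0$ for some $i$. So $x$ is
$\pi_i(x)$ plus a positive multiple of $D_i$, and therefore is
proportional to $D_i$. Thus the $D_i$ generate the pseudo-effective cone.
By (A), nef elements lie in its interior. \qed
\enddemo

\subhead
1.2. Divisors on which a nef element is trivial
\endsubhead

\definition{Definition 1.2.1} A nef element $h$ {\it contracts} a divisor
$D$ if $D=D_i$ for some $i$ with $h\cdot C_i=0$. It {\it collapses} $D_u$
if it vanishes on $V_u$. We say that $D_k$ {\it $h$-covers} $D_u$ if these
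divisors meet, $h$ collapses $D_u$, and $h$ does not contract $D_k$. We
say that $D_k$ {\it covers} $D_u$ if this holds for some $h$.
\enddefinition

A prime divisor not contracted by $h$ is non-negative on the face
$h^\perp\cap\nem(X)$. By the Hodge index theorem on $D_u$ (we always mean
on a resolution), $h$ collapses $D_u$ if and only if $h\cdot D_u=0$.

\proclaim{Lemma 1.2.2} Suppose that $D_k$ covers $D_u$, and put
$c=D_u\cdot D_k$. Then $NE_k$ is an angle with edges $R_k$ and
$\Bbb R^+c$. Among the divisors $D_i$, exactly one is negative on $c$,
namely $D_u$. Moreover $D_u\cdot C_k>0$.

In particular, a divisor covers at most one divisor.
\endproclaim

\demo{Proof} The element $h$ is non-negative on $NE_k$, positive on $C_k$
and zero on $c\ne0$. This gives the two edges. If $D_i\ne D_u$, then
$D_i\cdot D_u\in NE_u\subset h^\perp$, so
$$
D_i\cdot c=D_k\cdot(D_i\cdot D_u)\ge0 .
$$
By Lemma 1.1.2, $D_u\cdot c<0$. Since $D_u$ is positive on
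$H\cdot D_k\in NE_k$, it is positive on $C_k$. Finally, $D_u$ is
recovered from the second edge of $NE_k$, which does not depend on $h$.
\qed
\enddemo

\proclaim{Lemma 1.2.3} If two different divisors $D_k$, $D_l$ both
$h$-cover $D_u$, then $D_u\cdot D_k\cdot D_l=0$.
\endproclaim

\demo{Proof} Put $c_k=D_u\cdot D_k$ and $c_l=D_u\cdot D_l$. The numbers
$$
p=D_k\cdot c_k,\qquad q=D_l\cdot c_l,\qquad m=D_k\cdot c_l=D_l\cdot c_k
$$
are non-negative, and $pq\le m^2$ by the Hodge index theorem on $D_u$.
Suppose that $m>0$. Choose $t>0$ with $p\le tm$ and $tq\le m$. Then
$x=D_k-tD_l$ satisfies
$$
x\cdot C_k<0,\quad x\cdot c_k\le0,\qquad
x\cdot C_l>0,\quad x\cdot c_l\ge0 .
$$
The class $\gamma=D_k\cdot D_l$ lies in $NE_k$, so
$\gamma=\alpha C_k+\beta c_k$ with $\alpha,\beta\ge0$. Here $\alpha>0$,
because $D_u\cdot\gamma=m>0$ and $D_u\cdot c_k<0$. Hence
$x\cdot\gamma<0$. The same argument in $NE_l$ gives $x\cdot\gamma>0$,
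a contradiction. \qed
\enddemo

\proclaim{Proposition 1.2.4} The divisors $D_i$, $i\in I$, are pairwise
different.
\endproclaim

\demo{Proof} Suppose that $D_i=D_j=D$ with $i\ne j$. Both rays have type
(II), $NE_i=R_i+R_j$, and $D$ is non-negative on all other rays. Take nef
elements $h_i$, $h_j$ which cut out the faces $R_i$, $R_j$. Scale them so
that $h=h_i+h_j+D$ vanishes on both rays, as in
\cite{N2, Lemma 1.2.6}. Then $h$ is positive on all other rays. So $h$ is
nef, and every $D_k\ne D$ which meets $D$ $h$-covers it.

Suppose that there are two such divisors $D_k$, $D_l$. By Lemma 1.2.3,
$D_k$ vanishes on the non-zero class $D\cdot D_l\in R_i+R_j$. So it
vanishes on one of the two rays, say on $R_i$. By (1-1-1), $D\cdot D_k$
is a positive multiple of $C_i$. By Lemma 1.2.3 again, all other divisors
which $h$-cover $D$ vanish on $C_i$ too. Then no $D_s$, $s\in I$, is
positive on $C_i$, contrary to Lemma 1.1.2.

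Thus $C_i-C_j$ is orthogonal to all the divisors $D_s$ except at most
one. After exchanging $i$ and $j$ if necessary, it is non-negative on all
of them, and hence on all nef elements. So $C_i-C_j\in\nem(X)$, which is
impossible since $R_i$ is extremal. \qed
\enddemo

\subhead
1.3. Elliptic sets
\endsubhead

Put $a_{ij}=C_i\cdot D_j\in\Bbb Z$. We now know that $a_{ij}\ge0$ for
$i\ne j$. Two different indices are {\it adjacent} if their divisors
meet; connectedness always refers to this relation. There is an
{\it arrow} $i\to j$ if $a_{ij}>0$. For $A\subset I$, let
$M_A=(-a_{ij})_{i,j\in A}$.

A non-zero effective combination of the $D_i$, $i\in A$, is nef as soon
as it is non-negative on the $C_i$, $i\in A$. We call $A$ {\it elliptic}
if there is no such nef combination. Subsets of elliptic sets are
elliptic.

\proclaim{Lemma 1.3.1} (a) If $A$ is elliptic, then $\det M_A>0$, the
entries of $M_A^{-1}$ are non-negative, and there is a nef element $h_A$
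which vanishes on $C_i$ exactly for $i\in A$. Conversely, if a nef
element vanishes on all $C_i$, $i\in A$, then $A$ is elliptic.

(b) Let $A\ne\emptyset$ be elliptic and $H\equiv\sum e_iD_i$ with
$e_i\ge0$. Then there is an arrow from $A$ to some $k\notin A$ with
$e_k>0$.

(c) For every $u\in I$ one can write $H\equiv\sum e_iD_i$, $e_i\ge0$, so
that the set $\{i\ne u\mid e_i>0\}$ is elliptic.
\endproclaim

\demo{Proof} (a) The matrix $P=3\,\text{Id}-M_A$ has non-negative
entries. By the Perron--Frobenius theorem, its spectral radius $r$ is an
eigenvalue with a non-negative eigenvector. If $r\ge3$, this vector gives
a nef combination. So $r<3$, whence $\det M_A>0$ and
$M_A^{-1}=\sum_{s\ge0}3^{-s-1}P^s$. Take $h_A=H+\sum_{i\in A}b_iD_i$ with
$(b_i)=M_A^{-1}(H\cdot C_i)$.

Conversely, if a nef $h$ vanishes on these $C_i$, then $h^2\cdot D_i=0$
for $i\in A$ by (1-1-1). But $h^2\cdot N>0$ for every nef $N$, since $h$
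and $N$ are big.

(b) Otherwise $\sum_{i\in A}e_iD_i$ is positive on all $C_i$, $i\in A$,
and so is nef.

(c) The vectors $(e_i)$ representing $H$ form a non-empty compact set.
Choose one with $e_u$ maximal. Suppose that the stated set supports an
effective nef divisor $N$. Subtract $\varepsilon N$ from $\sum e_iD_i$,
and add it back in the form given by Lemma 1.1.2. This increases $e_u$,
a contradiction. \qed
\enddemo

Suppose that $A$ is connected, its rays have type (II), and adjacent
indices in $A$ are joined by arrows in both directions. Then $M_A$ is an
indecomposable generalized Cartan matrix. We recall three facts about
such matrices \cite{K, 4.3, 4.7, 4.8}. All principal minors are positive
if and only if the diagram is a Dynkin diagram of finite type. In that
case the inverse matrix has non-negative entries. For an affine diagram,
the matrix has a positive null vector.

By Lemma 1.3.1(a), it follows that {\it such a set $A$ is elliptic if and
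only if its diagram has finite type}. Also, {\it its diagram is never
affine}. Indeed, the null vector would give an effective nef combination
vanishing on all $C_i$, $i\in A$, so $A$ would be both elliptic and
non-elliptic.

\head
2. Heads and legs
\endhead

\subhead
2.1. Heads
\endsubhead

\definition{Definition 2.1.1} A {\it head} $B$ is either a single index
$u$ with $R_u$ of type (I), or a pair $(u,v)$ of adjacent indices with
$a_{vu}=0$. In both cases $u$ is called the {\it tip} of $B$.
\enddefinition

For a pair, $D_u\cdot D_v$ is a positive multiple of $C_v$ by (1-1-1), so
$$
NE_u=R_u+R_v.
\tag2-1-1
$$
Thus $R_u$ has type (II). So does $R_v$, since $D_u$ is zero on $C_v$ and
positive on $H\cdot D_v$. The matrix $M_B$ is triangular with diagonal
$(2,2)$. Therefore every head $B$ is elliptic, $\det M_B\le4$, and $h_B$
collapses $D_u$.

\proclaim{Lemma 2.1.2} A nef element $h$ which collapses some divisor
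vanishes on the rays of some head.
\endproclaim

\demo{Proof} Take a minimal face of $\nem(X)$ which lies in $h^\perp$ and
contains one of the cones $NE_i$. We may assume that $h$ cuts out exactly
this face. Let $A$ index its rays. By Lemma 1.3.1, there is an arrow from
$A$ to some $k\notin A$. So $D_k$ is positive on the relative interior of
the face. If $h$ collapses $D_u$, then $NE_u$ meets this interior by
minimality, so $D_k$ covers $D_u$. By Lemma 1.2.2, $h$ collapses just one
divisor $D_u$.

If $R_u$ has type (I), we are done. Otherwise write an element of
$NE_u\setminus R_u$ as a non-negative combination of the $C_i$, $i\in A$,
and drop the term with $C_u$. We get a non-zero $z\in V_u$. By Lemma
1.1.2, some $D_v$ is negative on $z$. Then $v\in A\setminus\{u\}$, and $v$
is adjacent to $u$. Since $D_v$ is not collapsed, $h\cdot D_v$ is a
non-zero multiple of $C_v$. Now $h\cdot D_v\cdot D_u=0$ gives $a_{vu}=0$.
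\qed
\enddemo

\proclaim{Lemma 2.1.3} (a) If $(u,v)$ and $(u',v)$ are heads, then $u=u'$.

(b) Suppose that $R_u$ has type (I), or that some $D_v$, $v\ne u$, is
negative on an element of $NE_u$. Then, for each nef $h$, at most one
divisor $h$-covers $D_u$.
\endproclaim

\demo{Proof} (a) By Lemma 1.1.2 there is an arrow $v\to k$, and
$k\ne u,u'$. By (2-1-1), $D_k$ meets $D_u$, so it $h_{\{u,v\}}$-covers
$D_u$. Likewise it covers $D_{u'}$. Apply Lemma 1.2.2.

(b) Suppose that $D_k\ne D_l$ both $h$-cover $D_u$. The divisor $D_k$ is
non-negative on $NE_u$, positive on $H\cdot D_u$, and zero on
$c=D_u\cdot D_l$ by Lemma 1.2.3. So $R_u$ has type (II), and $c$ lies on
an edge of $NE_u$. The divisor $D_v$ is negative on the edge different
from $R_u$, whereas $D_v\cdot c\ge0$ by Lemma 1.2.2. Hence $c\in R_u$ and
$a_{uk}=0$. Thus $(k,u)$ is a head. By symmetry so is $(l,u)$, contrary
to (a). \qed
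\enddemo

\subhead
2.2. Legs
\endsubhead

\proclaim{Proposition 2.2.1} Let $B$ be a head, and denote its tip by
$0$. There are distinct indices outside $B$, which we denote by
$1,\dots,n$, $n\ge1$, such that the sets $B_j=B\cup\{1,\dots,j\}$ have
the following properties.

(1) $B_0,\dots,B_{n-1}$ are elliptic, and $B_n$ is not.

(2) For $0\le j<n$, the only index outside $B_j$ adjacent to $B_j$ is
$j+1$, and $D_{j+1}$ covers $D_j$.
\endproclaim

\demo{Proof} Suppose that $B_j$ has been constructed and is elliptic. The
element $h=h_{B_j}$ collapses $D_0$. It then collapses $D_1,\dots,D_j$ in
turn, because $V_i$ is spanned by $C_i$ and
$D_{i-1}\cdot D_i\in V_{i-1}$ (Lemma 1.2.2).

By Lemma 1.3.1(b), some $k\notin B_j$ is adjacent to $B_j$. Every such
$k$ is adjacent to $j$. For $j\ge1$, this follows from (2) for $B_{j-1}$.
For $j=0$ and $B=(0,v)$, an index $k\notin B$ adjacent to $v$ has
$a_{vk}>0$ by Lemma 2.1.3(a), so it is adjacent to $0$ by (2-1-1).

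Thus $D_k$ $h$-covers $D_j$. Lemma 2.1.3(b) applies to $D_j$. Indeed, for
$j\ge1$ the divisor $D_{j-1}$ is negative on an edge of $NE_j$. For
$j=0$, either $R_0$ has type (I) or $D_v$ is negative on
$R_v\subset NE_0$. So $k$ is unique, and we call it $j+1$. The process
stops because $I$ is finite. \qed
\enddemo

We call $\Lambda=B_n$ the {\it leg} of $B$, the set $\{1,\dots,n\}$ its
{\it stem}, and $n$ its {\it root}. Only the root can be adjacent to an
index outside $\Lambda$. The stem is a chain of rays of type (II). For
$1\le j<n$, there is an arrow $j+1\to j$ by Lemma 1.2.2, and an arrow
$j\to j+1$ by Lemma 1.3.1(b).

Lemma 1.3.1(b) also shows that $e_1,\dots,e_n>0$ whenever
$H\equiv\sum e_iD_i$ with $e_i\ge0$. By Lemma 1.3.1(c),
$$
\text{a union of stems which omits some index $u\in I$ is elliptic.}
\tag2-2-1
$$

\proclaim{Lemma 2.2.2} Let $\Lambda$ be a leg.

(a) Some linear combination $N_\Lambda$ of the $D_i$, $i\in\Lambda$, is
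nef and is positive on all $C_i$, $i\in\Lambda$.

(b) The stem has at most $4$ elements. Hence $\#\Lambda\le6$.
\endproclaim

\demo{Proof} (a) Put $A=B_{n-1}$. As $M_A^{-1}$ is non-negative, there is
an effective divisor $E=D_n+\sum_{i\in A}b_iD_i$ which vanishes on $C_i$
for $i\in A$. Since $A$ is elliptic and $\Lambda$ is not, there is also a
nef divisor $N=D_n+\sum_{i\in A}b_i'D_i$. We have
$(b_i-b_i')=M_A^{-1}(N\cdot C_i)$, so $b_i\ge b_i'$ and
$E\cdot C_n\ge N\cdot C_n\ge0$. Thus $E$ is nef. By Lemma 1.3.1(a),
$E\cdot C_n>0$.

Let $F$ be the combination of the $D_i$, $i\in A$, with $F\cdot C_i=1$
for all $i\in A$. It vanishes on $C_k$ for $k\notin\Lambda$. So we can
take $N_\Lambda=E+\varepsilon F$ with small $\varepsilon>0$.

(b) Put $d_j=\det M_{B_j}$ and $w_j=a_{j-1,j}\,a_{j,j-1}$. The integers
$d_0,\dots,d_{n-1}$ are positive, and $d_0\le4$. Replacing $D_n$ by $E$
is a column operation, which gives $d_n=-d_{n-1}(E\cdot C_n)<0$.
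Expansion along the last row gives
$$
d_j=2d_{j-1}-w_jd_{j-2}\qquad(2\le j\le n).
\tag2-2-2
$$
Suppose that $n\ge5$. The stem is an elliptic chain by (2-2-1), so it has
type $\bold A_n$, $\bold B_n$ or $\bold C_n$. Thus $w_2,\dots,w_n$ equal
$1$, except that one of $w_2$, $w_n$ may equal $2$.

If $w_2=1$, then $d_0,\dots,d_{n-1}$ is an arithmetic progression. Its
difference $\delta$ satisfies $2\delta\le d_n<0$. Hence
$d_{n-1}\le4-(n-1)\le0$.

If $w_2=2$, then $2d_0,d_1,\dots,d_n$ is an arithmetic progression with
difference $d_n-d_{n-1}\le-2$. Hence $d_{n-1}\le8-2(n-1)\le0$.

Both cases contradict $d_{n-1}>0$. \qed
\enddemo

\proclaim{Lemma 2.2.3} (a) Let $\Lambda$, $\Lambda'$ be legs such that the
head of $\Lambda'$ is disjoint from $\Lambda$. Then
$\Lambda\cap\Lambda'=\emptyset$, and the two roots are joined by arrows
in both directions.

(b) There are no three pairwise disjoint legs.
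\endproclaim

\demo{Proof} (a) Suppose that the legs intersect. Let $k$ be the first
index of the stem of $\Lambda'$ which lies in $\Lambda$. Then $D_k$
covers a divisor with index outside $\Lambda$. So $k$ is the root of
$\Lambda$, and $D_k$ also covers a divisor with index in $\Lambda$. This
contradicts Lemma 1.2.2.

Since $\Lambda'$ is not elliptic, $N_\Lambda$ does not vanish on all its
rays. So there is an arrow from $\Lambda'$ to $\Lambda$, and it must join
the roots. By symmetry, there is an arrow in the other direction.

(b) The three roots would form an elliptic set by (2-2-1). By (a), the
sum of their divisors has degree at least $-2+1+1=0$ on each of their
cycles $C_i$. So this sum is nef, a contradiction. \qed
\enddemo

\head
3. The bound on the Picard number
\endhead

\proclaim{Lemma 3.1} Let $A\subset I$ be connected. Suppose that some
linear combination $N$ of the $D_i$, $i\in A$, is nef and collapses no
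divisor. Then $N_1(X)=\sum_{i\in A}V_i$ and $\rho(X)\le\#A+1$.
\endproclaim

\demo{Proof} First, for any $i\in I$, the inequality $N\cdot C_i>0$
implies $N^2\cdot D_i>0$. Otherwise $z=N\cdot D_i$ is a non-zero element
of $N^\perp\cap\nem(X)$. The divisor $D_i$ is non-negative on this face,
and $D_j\cdot z=N\cdot(D_i\cdot D_j)\ge0$ for $j\ne i$. This contradicts
Lemma 1.1.2.

Now let $x\in N^1(X)$ and $N\cdot x=0$. The restriction of $N$ to each
$D_i$ is nef and numerically non-zero. By the Hodge index theorem,
$x^2\cdot D_i\le0$, with equality only if $x$ restricts numerically to a
multiple $t_iN$. Since $x^2\cdot N=0$, Lemma 1.1.2 gives equality for all
$i\in I$. Thus $x\cdot C_i=t_iN\cdot C_i$ and $t_iN^2\cdot D_i=0$. By the
first paragraph, $x\cdot C_i=0$ for all $i$, so $x=0$.

Hence $x\mapsto N\cdot x$ is an isomorphism $N^1(X)\to N_1(X)$. Its image
lies in $\sum_{i\in A}V_i$. Each $V_i$ has dimension at most $2$, and
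$V_i\cap V_j$ contains $D_i\cdot D_j\ne0$ for adjacent $i$, $j$. As $A$
is connected, the sum has dimension at most $\#A+1$. \qed
\enddemo

The next lemma is the classical bound for Lann\'er diagrams \cite{L}.

\proclaim{Lemma 3.2} If there are no heads, a minimal non-elliptic set
$L$ is connected and has at most $5$ elements.
\endproclaim

\demo{Proof} Each connected component of an effective nef divisor is nef,
so $L$ is connected. As there are no heads, $M_L$ is a generalized Cartan
matrix. By Sect.~1.3, its diagram is not of finite type and has no affine
subdiagram, while all its proper connected subdiagrams have finite type.

Suppose that $\#L\ge6$. Every edge lies in a connected subdiagram with
three vertices, so it is simple or double. If $L$ contains a cycle, then
$L$ is a cycle without chords. A double edge would be an interior edge of
a chain with five vertices, which is not of finite type. So $L$ has the
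affine type $\tilde{\bold A}$, which is excluded.

Thus $L$ is a tree. Two double edges, or a double edge and a branch
vertex, give an affine subdiagram of classical type. An interior double
edge of a chain gives $\tilde{\bold F}_4$ or its dual. A tree with simple
edges which is not of finite type contains $\tilde{\bold D}$ or
$\tilde{\bold E}$. All remaining trees have finite type, so we have a
contradiction. \qed
\enddemo

\proclaim{Basic Theorem 3.3} Under the conditions (A) and (B) we have
$\rho(X)\le13$.
\endproclaim

\demo{Proof} Suppose first that there are no heads. By Lemma 2.1.2, no
nef element collapses a divisor. The set $I$ is not elliptic, so it
contains a minimal non-elliptic set. Lemmas 3.1 and 3.2 give
$\rho(X)\le6$.

Otherwise there is a leg $\Lambda$. If $N_\Lambda$ collapses no divisor,
Lemmas 3.1 and 2.2.2 give $\rho(X)\le7$. If it collapses one, it vanishes
on the rays of some head by Lemma 2.1.2. This head is disjoint from
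$\Lambda$ by Lemma 2.2.2(a). By Lemma 2.2.3(a), its leg $\Lambda'$ is
disjoint from $\Lambda$, and $\Lambda\cup\Lambda'$ is connected.

The nef element $N_\Lambda+N_{\Lambda'}$ collapses no divisor. Otherwise
the same argument would give a third leg disjoint from both, contrary to
Lemma 2.2.3(b). By Lemma 3.1, $\rho(X)\le6+6+1$. \qed
\enddemo

This proves Theorem 0.1, since (B) and (A) are the negations of (i) and
(ii).

\demo{Proof of Theorem 0.1'} Here we do not assume (A). We first check
that every facet of the nef cone is rational. A facet containing a big
element is orthogonal to a curve, by the cone theorem as stated in
Sect.~1.1. The linear equation of any other facet divides the cubic form
$x^3$. If this equation is not proportional to a rational one, one of its
conjugates gives a second factor. The cubic is then a product of three
complex linear forms. As $\rho(X)>3$, some non-zero $x\in N^1(X)$ has
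$x\cdot N^1(X)=0$. This contradicts the Hodge index theorem, by which
$x\cdot H^2=x^2\cdot H=0$ implies $x=0$.

So the nef cone is generated by rational elements. Theorem 0.1 gives a
nef $h$ with $h^3=0$. Write $h=\sum t_sh_s$ with $t_s>0$ and with $h_s$
rational and nef. Then $0=h^3\ge\sum t_s^3h_s^3$, so every $h_s$ has cube
zero. \qed
\enddemo

\head
4. Concluding remarks
\endhead

We again assume (A) and (B). The argument also gives further assertions
of \cite{N2, Theorem 4.3.1'}. All proper faces of $\nem(X)$ are
simplicial, because $\det M_A\ne0$ for elliptic $A$. There are at most
two rays of type (I), by Lemma 2.2.3, because such a ray can occur in a
leg only as its head.

A closer look at (2-2-2) improves the constant.

\proclaim{Proposition 4.1} Under the conditions (A) and (B) we have
$\rho(X)\le7$. Hence Theorems 0.1 and 0.1' hold for $\rho(X)>7$.
\endproclaim

\demo{Proof} Only the case of two legs $\Lambda$, $\Lambda'$ in Theorem
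3.3 needs attention. Let their stems have $n\ge n'$ elements. By (2-1-1)
and Lemma 1.2.2, the spaces $V_0,\dots,V_n$ lie in the span of the $C_i$,
$i\in\Lambda$. For a head $(0,v)$, so does $V_v$. Indeed, it contains
$C_v$ and $D_v\cdot D_1\in V_1$, and these are independent because
$D_0\cdot C_v=0$ while $D_0\cdot D_v\cdot D_1>0$. The same holds for
$\Lambda'$. The two spans have a common non-zero element, since the roots
are adjacent. By Lemma 3.1, $\rho(X)\le(n+2)+(n'+2)-1$.

Suppose that $n+n'\ge5$, so that $n\ge3$. By (2-2-1), the two stems form
one chain of type $\bold A$, $\bold B$ or $\bold C$. Hence $w_2\le2$ and
$w_3=\dots=w_n=1$. So $w_2d_0,d_1,\dots,d_n$ is an arithmetic
progression. It starts in $\{1,2,3,4,6,8\}$, has at least three positive
terms, omits $0$, and ends with its only negative term. The only
possibility is $8,5,2,-1$. Then $d_0=4$, the head is a pair $(0,v)$, and
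$$
5=d_1=8-2a_{01}a_{10}-2a_{v1}a_{1v}-a_{10}a_{0v}a_{v1}.
$$
Thus one of $a_{01}$, $a_{10}$, $a_{v1}$, $a_{1v}$ is zero. So the index
$1$ forms a head with one of $0$, $v$. This head is adjacent both to the
other of them and to $2$, contrary to Proposition 2.2.1. Therefore
$n+n'\le4$. \qed
\enddemo

We do not know whether the bound $7$ is sharp.

\Refs
\widestnumber\key{dCM}

\ref\key C \by C. Casagrande
\paper On Fano manifolds with a birational contraction sending a divisor
to a curve
\jour Michigan Math. J. \vol 58 \yr 2009 \pages 783--805
\endref

\ref\key dCM \by M. A. de Cataldo and L. Migliorini
\paper The hard Lefschetz theorem and the topology of semismall maps
\jour Ann. Sci. \'Ecole Norm. Sup. (4) \vol 35 \yr 2002 \pages 759--772
\endref

\ref\key K \by V. G. Kac
\book Infinite dimensional Lie algebras \bookinfo 3rd ed.
\publ Cambridge Univ. Press \yr 1990
\endref

\ref\key KM \by J. Koll\'ar and S. Mori
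\book Birational geometry of algebraic varieties
\publ Cambridge Univ. Press \yr 1998
\endref

\ref\key L \by F. Lann\'er
\paper On complexes with transitive groups of automorphisms
\jour Comm. S\'em. Math. Univ. Lund \vol 11 \yr 1950 \pages 1--71
\endref

\ref\key N1 \by V. V. Nikulin
\paper On the Picard number of Fano 3-folds with terminal singularities
\paperinfo arXiv:alg-geom/9311007
\endref

\ref\key N2 \by V. V. Nikulin
\paper Diagram method for 3-folds and its application to K\"ahler cone
and Picard number of Calabi--Yau 3-folds. I
\paperinfo with an appendix by V. V. Shokurov, arXiv:alg-geom/9401010
\endref

\ref\key N3 \by V. V. Nikulin
\paper On algebraic varieties with finite polyhedral Mori cone
\paperinfo arXiv:math/0305040
\endref

\ref\key V \by \`E. B. Vinberg
\paper The absence of crystallographic groups of reflections in
Lobachevsky spaces of large dimension
\jour Trudy Moskov. Mat. Obshch. \vol 47 \yr 1984 \pages 68--102
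\endref

\ref\key W \by P. M. H. Wilson
\paper The K\"ahler cone on Calabi--Yau threefolds
\jour Invent. Math. \vol 107 \yr 1992 \pages 561--583
\endref

\ref\key X \by K. Xu
\paper Picard ranks and Hodge numbers of Calabi--Yau varieties
\paperinfo arXiv:2611.30618
\endref

\endRefs

\enddocument
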